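\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\Q{\mathbb{Q}}
\newcommand\K{{\cal K}}
\newcommand\KR{{\rm KR}}
\newcommand\Kh{{\rm Kh}}
\newcommand\Sh{{\rm Sh}}
\newcommand\cB{{\cal B}}
\newcommand\cJ{{\cal J}}
\newcommand\cA{{\cal A}}
\newcommand\cP{{\cal P}}

\title{\bf Tangle calculus for Khovanov--Rozansky polynomials\\ and superpolynomials of satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that tying a knot in an antiparallel two-strand band creates no new jumps in the evolution of reduced Khovanov--Rozansky polynomials. The result holds for every $N\ge2$, every companion, and every pattern of wrapping number two and winding number zero. The $\mathfrak{sl}_N$ polynomial of the $k$-twisted satellite equals that of a satellite of the unknot with shifted $k$, plus a positive term which depends on $k$ only through a monomial. The same is true for superpolynomials. For twist satellites this term factorizes explicitly. At $N=2$ we obtain a proof, for both twist and torus satellites, of the formula that Anokhina, Lanina and Morozov found from examples.
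\end{abstract}

\tableofcontents

\section{Introduction}

The HOMFLY polynomial of a knot can be assembled from the contributions of the tangles into which the knot is cut \cite{RT,MMM18}. If one tangle is a twisted band, the dependence on the number of twists is a combination of powers of ${\cal R}$-matrix eigenvalues. This is known as {\it evolution} \cite{MMM13}. When two antiparallel strands run along a companion knot $\K$, only the trivial and adjoint representations propagate, and $\K$ enters through its adjoint polynomial \cite{Mor}.

The $t$-deformations of these invariants are the Khovanov polynomials \cite{Kho}, the Khovanov--Rozansky polynomials \cite{KR1} and the superpolynomials \cite{KR2,DGR}. They are defined through complexes, and their evolution holds only piecewise, with {\it jumps} at special values of the parameters \cite{AM,AMP}. Anokhina, Lanina and Morozov \cite{ALM} proposed that for torus and twist satellites the jumps of the reduced Khovanov polynomial are those of a torus or twist knot $T$:
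\begin{equation}\label{ALM}
\Kh^{{\cal S}_{T_n}(\K)}=\Kh^{T_{n+2\,\Sh_\K}}+\mathfrak c_T\,\lambda_{\rm adj}^{-n}\,\mathfrak{Kh}^{\K}_{\rm adj}\,,\qquad \lambda_{\rm adj}=q^2t .
\end{equation}
They checked this for about thirty companions. They left open both a proof and an extension to Khovanov--Rozansky polynomials.

This paper gives the proof and the extension. {\bf The main result} is that for every $N\geq2$, every companion $\K$ and every pattern $P$ with two antiparallel strands,
\begin{equation}\label{main}
\boxed{\ \KR_N^{P_k(\K)}\ =\ \KR_N^{P_{k+\Sh_\K}(U)}\ +\ \Lambda^{-k}\sum_i m_i\,B^P_{\ell_i}\ }\qquad \Lambda=q^{2N}t^2,\quad k\in\mathbb Z .
\end{equation}
Here $k$ counts full twists and $U$ is the unknot. The shift $\Sh_\K$, the lengths $\ell_i$ and the monomials $m_i$ depend only on $\K$ and $N$. The polynomials $B^P_\ell$ are positive and do not depend on $\K$. Thus {\bf all jumps lie in the first term}. The formula holds for every $k$, including the values where the jumps occur, and a version of it holds for superpolynomials.

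For $N=2$ a good deal of related structure is known. Watson \cite{Wat} isolated a twist-independent part of the Khovanov homology of the closures of a tangle. Kotelskiy, Watson and Zibrowius encoded four-ended tangle complexes by curves \cite{KWZ1} and used matrix factorizations to restrict these curves over $\mathbb F_2$ \cite{KWZ2}; see \cite{KWZ3,MG} for recent developments. Lewark and Zibrowius \cite{LZ} deduced a satellite formula for the $\mathbb F_2$ Rasmussen invariant, for the same patterns as ours. Our category $\cB$ is the algebra of \cite{KWZ1} with a different grading, and the idea that matrix factorizations constrain a tangle complex comes from \cite{KWZ2}. At $N=2$, our passage from $C$ to $C_0$ is Marian's operation of pulling a curve tight \cite{Mar}. In knot Floer homology, twisted doubles were computed by Hedden \cite{Hed}, and our building blocks resemble the unstable and vertical chains of \cite{LOT}. We know of no earlier formula like \eqref{main} for $N>2$ or for superpolynomials.

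{\bf The paper is arranged as follows.} Section~\ref{sec:pic} fixes notation. Section~\ref{sec:KR} states the theorems and reduces tangle complexes to algebra in three variables. Section~\ref{sec:int} decomposes the part of the companion complex that survives when one variable is set to zero. Section~\ref{sec:sep} shows that a pattern sees only this part, and proves \eqref{main}. Section~\ref{sec:tw} treats twist and torus satellites, Section~\ref{sec:super} superpolynomials, and Section~\ref{sec:sh} the shift.

\section{Picture}\label{sec:pic}

Cut $\K$ open and replace it by the two oppositely oriented edges of a zero-framed band. This gives a tangle $T_\K$, with ends numbered as in Fig.~\ref{fig}. There are two planar tangles with these ends:
\[
\circ\ \text{ joins 1 to 4 and 2 to 3},\qquad\qquad \bullet\ \text{ joins 1 to 2 and 3 to 4}.
\]
A {\it pattern} $P$ is a two-strand tangle outside $T_\K$ which joins 1 to 2 and 3 to 4. These tangles represent all knots in the solid torus with winding number zero and wrapping number at most two. The satellite $P_k(\K)$ is obtained by inserting $k$ right-handed full twists at the ends 3, 4 and closing with $P$.

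\begin{figure}[h]\centering
\begin{tikzpicture}
\draw (0,0) rectangle (1.6,1); \node at (0.8,0.5){$T_\K$};
\draw (2.6,0) rectangle (4.6,1); \node at (3.6,0.5){$k$ twists};
\draw (5.6,0) rectangle (7.2,1); \node at (6.4,0.5){$P$};
\draw (1.6,0.75)--(2.6,0.75) (1.6,0.25)--(2.6,0.25) (4.6,0.75)--(5.6,0.75) (4.6,0.25)--(5.6,0.25);
\draw[rounded corners] (0,0.25)--(-0.7,0.25)--(-0.7,-0.4)--(7.9,-0.4)--(7.9,0.25)--(7.2,0.25);
\draw[rounded corners] (0,0.75)--(-1.1,0.75)--(-1.1,-0.8)--(8.3,-0.8)--(8.3,0.75)--(7.2,0.75);
\node at (-0.25,0.95){\scriptsize 1}; \node at (-0.25,0.05){\scriptsize 2};
\node at (1.85,0.05){\scriptsize 3}; \node at (1.85,0.95){\scriptsize 4};
\end{tikzpicture}
\caption{\footnotesize The satellite $P_k(\K)$. The base point is at the end 1.}\label{fig}
\end{figure}

Let $W$ be the positive clasp. Then $W_k(\K)$ is the twisted Whitehead double, written ${\cal S}_{tw_{2k}}(\K)$ in \cite{ALM}. The knots $W_k(U)$ are the twist knots, with $W_{-1}(U)$ the right-handed trefoil and $W_1(U)$ the figure-eight knot. The torus satellite with $n$ half-twists, $n$ odd, is the cable $\K_{2,n}$.

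All homology is reduced and rational. A Laurent polynomial is {\it positive} if its coefficients are non-negative integers. We put $A=q^N$ and normalize the Poincar\'e polynomial $\KR_N$ so that the unknot gives $1$ and the right-handed trefoil gives $A^2q^{-2}+A^2q^2t^2+A^4t^3$. Then $\KR_2=\Kh$ \cite{KR1,Hug}. The superpolynomial $\cP(A,q,t)$ is the Poincar\'e polynomial of reduced triply graded homology. By \cite[Theorem 1]{Ras}, its variables can be chosen so that for each knot
\begin{equation}\label{largeN}
\KR_N(q,t)=\cP(q^N,q,t)\qquad\text{for all sufficiently large }N.
\end{equation}
Set
\begin{equation}
\Lambda=A^2t^2,\qquad \Delta=(1+A^2q^{-2}t)(1+A^2q^2t^3).
\end{equation}
Two-bridge knots are thin \cite{Ras}. So for twist knots the superpolynomial, and $\KR_N$ for each $N\ge2$, is the familiar expression
\begin{equation}\label{twistknot}
\epsilon_k\left(1+\Delta\,\frac{\Lambda^{-k}-1}{1-\Lambda}\right),\qquad
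\epsilon_k=\begin{cases}1,&k\ge0,\\ -t^{-1},&k<0.\end{cases}
\end{equation}
It has a single jump, and its value at $A=q=t=1$ is $|4k+1|$.

\section{Khovanov--Rozansky complexes for satellite knots}\label{sec:KR}

\subsection{General claims}

\begin{theorem}\label{T1}
Fix $N\ge2$. Each knot $\K$ determines an integer $\Sh_\K=\Sh_\K^{(N)}$ and finitely many pairs $(\ell_i,m_i)$, where $\ell_i\geq1$ and $m_i$ is a monomial in $q^{\pm1},t^{\pm1}$. Each pattern $P$ determines positive polynomials $B^P_\ell$, $\ell\ge1$. With these data, \eqref{main} holds for all $\K$, $P$ and $k$.
\end{theorem}

\begin{theorem}\label{T2}
Put $\cA_\K=\sum_i m_i(1+\Lambda+\dots+\Lambda^{\ell_i-1})$. For every $N\ge2$ and every $k$,
\begin{equation}\label{twist}
\KR_N^{W_k(\K)}=\KR_N^{W_{k+\Sh_\K}(U)}+\Lambda^{-k}\,\Delta\,\cA_\K .
\end{equation}
For $N=2$, write $\widehat\Kh{}^{\K_{2,n}}=(q^3t)^{-n}\,\Kh^{\K_{2,n}}$. Then for every odd $n$,
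\begin{equation}\label{torus}
\widehat\Kh{}^{\K_{2,n}}=\widehat\Kh{}^{U_{2,\,n+2\,\Sh_\K}}+q^{-1}(1+q^6t^3)\,(q^2t)^{-n}\cA_\K .
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
For each knot $\K$, the shift $\Sh^{(N)}_\K$ takes a constant value $\Sh^{(\infty)}_\K$ for large $N$. For each pattern $P$ there is a positive polynomial $\Xi^{P,\K}(A,q,t)$ such that for all $k$
\begin{equation}\label{super}
\cP^{P_k(\K)}=\cP^{P_{k+\Sh_\K^{(\infty)}}(U)}+\Lambda^{-k}\,\Xi^{P,\K}.
\end{equation}
For twist satellites, $\Xi^{W,\K}=\Delta\,\cA^{(\infty)}_\K$ with $\cA^{(\infty)}_\K(A,q,t)$ positive.
\end{theorem}

\subsection{Input from matrix factorizations}\label{sec:input}

We use the equivariant theory of \cite{KR1,Kra,WuE}, with coefficients specialized so that the potential is
\[
w(x)=\frac{x^{N+1}}{N+1}+\frac{a\,x^2}{2}+b\,x .
\]
The marks $x$ have $q$-degree $-2$, and $a$, $b$ have degrees $2-2N$, $-2N$. A monomial written before an object denotes a grading shift. We need the following standard facts.
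\begin{itemize}
\item[(a)] A tangle diagram gives a bounded complex of graded matrix factorizations, one for each resolution. Its differential squares to zero exactly, and not just up to homotopy. A positive crossing contributes $q^{N-1}\Gamma_0\to tq^N\Gamma_1$ and a negative one $t^{-1}q^{-N}\Gamma_1\to q^{1-N}\Gamma_0$, where $\Gamma_0$ is the oriented smoothing and $\Gamma_1$ the thick edge. Gluing is tensor product. Over the homotopy category of factorizations, the complex is a tangle invariant up to homotopy equivalence linear in the boundary marks.
\item[(b)] The MOY decompositions hold, up to shifts of the $\mathbb Z/2$-grading. A circle is $[N]$ copies of the empty graph. A thick edge with one strand closed is $[N-1]$ arcs. Two thick edges glued along an antiparallel pair of strands give $\circ\oplus[N-2]\,\bullet$. The thick edges $e_i$ of a braid satisfy
\[
e_i^2\cong[2]\,e_i,\qquad e_ie_{i+1}e_i\oplus e_{i+1}\cong e_{i+1}e_ie_{i+1}\oplus e_i .
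\]
\item[(c)] The homology of a closed resolution lies in one $\mathbb Z/2$-degree, the parity of the number of Seifert circles. A circle has homology $q^{N-1}\Q[a,b,x]/(w'(x))$.
\item[(d)] Two marks on the same strand act homotopically on the complex. At a crossing, the homotopy is the map between $\Gamma_0$ and $\Gamma_1$ in the reverse direction.
\end{itemize}
The ring $\Q[a,b,x]/(w'(x))$ is $\Q[a,x]$, so the mark $x_1$ at the base point acts injectively on the homology of closed resolutions. From now on we set $x_1=0$ and normalize the circle through the base point to give $\Q[a]$. A knot then gives a bounded complex of free $\Q[a]$-modules. Its reduction at $a=0$ computes $\KR_N$.

\subsection{Reduction to two planar tangles}

\begin{lemma}\label{Lplanar}
Every four-ended tangle with alternating boundary orientations has a diagram all of whose resolutions are direct sums of shifts of $\circ$ and $\bullet$. All copies of $\circ$ carry the same $\mathbb Z/2$-shift, and all copies of $\bullet$ carry the opposite one.
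\end{lemma}

\begin{proof}
Add a crossing and its inverse at the ends 3, 4. This presents the tangle as a single crossing attached to a tangle $T'$ with two adjacent incoming ends. Alexander's braiding procedure pulls each downward arc of $T'$ around an axis. It turns $T'$ into a braid on $r$ strands with the strands $3,\dots,r$ closed.

We now use the Hecke algebra induction of \cite{WuB,Ras}. Every word in $e_1,\dots,e_{r-1}$ is a summand of a sum of shifted words containing $e_{r-1}$ at most once. Indeed, by induction on $r$ we may assume that at most one $e_{r-2}$ stands between two consecutive letters $e_{r-1}$. One of the two braid relations in (b) then lowers the number of letters $e_{r-1}$. Closing the last strand of such a word removes that strand, by (b).

Hence each resolution of $T'$ is a summand of a sum of copies of $\Gamma_0$ and $\Gamma_1$. Attaching a resolution of the last crossing gives sums of $\circ$ and $\bullet$, again by (b). A summand of such a sum has the same form, because the degree-zero endomorphisms of $\circ$ and $\bullet$ are scalars.

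Finally, close the tangle by outer arcs from 1 to 2 and from 3 to 4. Then $\circ$ gives one circle and $\bullet$ gives two, so the last claim follows from (c).
\end{proof}

We use such diagrams for both the companion and the pattern.

\subsection{Three variables}

The potential of a four-ended tangle is $w(x_1)-w(x_2)+w(x_3)-w(x_4)$. With $x_1=0$, put
\[
y=x_2,\quad z=x_4,\quad u=x_3-y-z,\quad G=\frac{w(y+z)-w(y)-w(z)}{yz},\quad v=\frac{w(x_3)-w(y+z)}{u}.
\]
The potential becomes $yzG+uv$. The difference $G-a$ is a polynomial in $y,z$ without constant term, and $v-b$ does not involve $b$. So $y,z,G,u,v$ are homogeneous coordinates on $\Q[a,b,x_2,x_3,x_4]$.

The tangles $\circ$ and $\bullet$ are the Koszul factorizations of the ideals $(z,u)$ and $(y,u)$. Both contain the factor $(u,v)$. Kn\"orrer periodicity \cite{Kno} removes this factor without changing the morphisms up to homotopy. Explicitly, one sets $u=0$ and views the result over $R=\Q[y,z,G]$. With the parities of Lemma~\ref{Lplanar}, what remains are the factorizations
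\begin{equation}\label{mf}
\circ=(\varphi,\psi)=(z,\ yG),\qquad\qquad \bullet=(\varphi,\psi)=(zG,\ y)
\end{equation}
of $yzG$. Let $\cB$ be the homotopy category of finite sums of their $q$-shifts, with even morphisms.

Put
\[
\bar R=R/(yzG),\qquad \Omega=\Q[z,G]/(zG),\qquad L=\Omega/(z).
\]
The cokernels of $\varphi$ in \eqref{mf} are the $\bar R$-modules $L[y]$ and $\Omega[y]$. Morphisms in $\cB$ are maps between the cokernels, modulo those that factor through free $\bar R$-modules \cite{Eis}. A map from $L[y]$ to $\bar R$ is a multiple of $yG$, and a map from $\Omega[y]$ to $\bar R$ is a multiple of $y$. Therefore
\begin{equation}\label{B}
\cB=\cB_0[y]/(y\cJ).
\end{equation}
Here $\cB_0$ is the category of finite sums of shifts of the $\Omega$-modules $\circ=L$ and $\bullet=q^{N-1}\Omega$. The ideal $\cJ$ consists of the maps that factor through free $\Omega$-modules. The two basic maps are
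\[
\iota:\circ\to\bullet,\ \ 1\mapsto G,\qquad\qquad \pi:\bullet\to\circ,\ \ 1\mapsto1,
\]
both of degree $1-N$. Since $\pi\iota=G$, a morphism of $\cB_0$ taken modulo $\cJ$ is a scalar matrix between the copies of $\circ$. So every morphism of $\cB$ is uniquely the sum of a morphism of $\cB_0$ and a matrix over $y\Q[y]$ between the copies of $\circ$.

Gluing on an outer planar tangle gives one of two functors on $\cB$.
\begin{itemize}
\item If the outer arcs join 1 to 2 and 3 to 4, we set $y=0$ in \eqref{mf} and take homology. This functor $I$ is the projection $\cB\to\cB_0$.
\item If they join 1 to 4 and 2 to 3, we set $z=0$ and take homology. This functor $E$ has
\begin{equation}\label{E}
E(\circ)=q^{N-1}\Q[y,G]/(yG),\quad E(\bullet)=\Q[G],\quad E(\iota)=1,\quad E(\pi)=G,\quad E(z)=0 .
\end{equation}
\end{itemize}
The $q$-shifts are fixed by counting circles. By Lemma~\ref{Lplanar}, a pattern $P$ gives a complex of functors whose terms are sums of shifts of $I$ and $E$. We write $\langle P,C\rangle$ for the total complex obtained by applying it to a complex $C$ over $\cB$. If $C$ is the complex of $T_\K$, then $\langle P_k,C\rangle$ is the $\Q[a]$-complex of $P_k(\K)$.

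Call a complex {\it minimal} if no component of its differential between indecomposable summands is invertible. We will need the fact that the companion complex comes from an actual complex of modules.

\begin{lemma}\label{Lstrict}
There is a bounded complex $X$ of graded $\bar R$-modules with the following properties. Each term is the direct sum of a free module and finitely many shifts of $L[y]$ and $\Omega[y]$. The image $C$ of $X$ in $\cB$ is minimal and is homotopy equivalent to the complex of $T_\K$.
\end{lemma}

\begin{proof}
Set $x_1=u=0$ in the complex of (a) and view it over $R$. Each term is homotopy equivalent to a finite sum of the factorizations \eqref{mf}. These have no invertible entries. So the term is isomorphic to that finite sum plus a contractible factorization \cite{KR1,Kra}, whose cokernel is a free $\bar R$-module, possibly of infinite rank.

Let $X$ be the complex of cokernels. A component which is invertible in $\cB$ is a nonzero scalar, so it can be removed from $X$ by Gaussian elimination. After finitely many steps the image is minimal.
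\end{proof}

Write the differential of $C$ as
\begin{equation}\label{d}
d=d_0+yY,
\end{equation}
with $d_0$ in $\cB_0$ and $Y$ a matrix over $\Q[y]$ between the copies of $\circ$. Minimality gives $d_0\in\cJ$, and hence $yd_0=0$. So $d^2=0$ means $d_0^2=0$ and $Y^2=0$.

Let $C_0=I(C)$ be the same graded object with differential $d_0$. It is the complex of the closure of $T_\K$ by two caps, which is the unknot. Its homology is therefore $\Q[a]$ in bidegree $(0,0)$. The ends 1 and 4 lie on one strand, so $z$ acts by zero on this homology, by (d). Thus, as an $\Omega$-module,
\begin{equation}\label{H}
H(C_0)=L\quad\text{in bidegree }(0,0).
\end{equation}

\section{Internal structure of the companion complex}\label{sec:int}

\subsection{Building blocks}

For $\ell,\sigma\ge1$ define complexes in $\cB_0$ by
\begin{equation}\label{blocks}
\begin{aligned}
V_\ell&=\big[\ \circ\xrightarrow{\iota}\bullet\xrightarrow{z}\bullet\xrightarrow{G}\bullet\xrightarrow{z}\cdots\xrightarrow{z}\bullet\xrightarrow{\pi}t\Lambda^\ell\circ\ \big],\\
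S_\sigma&=\big[\ \Lambda^{-\sigma}\circ\xrightarrow{\iota}\bullet\xrightarrow{z}\bullet\xrightarrow{G}\cdots\xrightarrow{z}\bullet\ \big],\\
S_{-\sigma}&=\big[\ \bullet\xrightarrow{z}\bullet\xrightarrow{G}\cdots\xrightarrow{z}\bullet\xrightarrow{\pi}\Lambda^\sigma\circ\ \big],
\end{aligned}
\end{equation}
and put $S_0=\circ$. They contain $2\ell$, $2\sigma$ and $2\sigma$ copies of $\bullet$, whose shifts are fixed by homogeneity. In $V_\ell$, the copies numbered $2j-1$ and $2j$ are shifted by $tq^{N-1}\Lambda^{j-1}$ and $t^2q^{N+1}\Lambda^{j-1}$. As complexes of $\Omega$-modules, the $V_\ell$ are exact and the $S_{\pm\sigma}$ satisfy \eqref{H}.

\begin{proposition}\label{Pstr}
A bounded minimal complex $C_0$ in $\cB_0$ satisfying \eqref{H} is isomorphic to $S_\sigma\oplus V$, where $\sigma\in\mathbb Z$ and $V=\bigoplus_i m_iV_{\ell_i}$ is a finite sum.
\end{proposition}

We define $\Sh_\K=\sigma$, and take the pairs $(\ell_i,m_i)$ from this decomposition. They are invariants of $\K$ by the Krull--Schmidt theorem.

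\subsection{Proof of the decomposition}

Call a finitely generated graded $\Omega$-module CM if it has no nonzero submodule of finite length. Submodules and extensions of CM modules are CM. We use the classical description of these modules over a node \cite{Yos}. Each is a sum of shifts of $\Omega$, $L$ and $L'=\Omega/(G)$. The periodic resolutions of $L$ and $L'$ give the following facts.
\begin{itemize}
\item ${\rm Ext}^1(M,\Omega)=0$ for every CM module $M$. The functor ${\rm Hom}(-,\Omega)$ is an exact duality which preserves $\Omega$, $L$ and $L'$ up to shift.
\item ${\rm Ext}^1(L,L)={\rm Ext}^1(L',L')=0$. The spaces ${\rm Ext}^1(L,L')$ and ${\rm Ext}^1(L',L)$ are one-dimensional. They are spanned by the sequences $L'\to\Omega\to L$ and $L\to\Omega\to L'$.
\end{itemize}
Let $V$ be a bounded exact complex in $\cB_0$, and $F$ a bounded above complex of free $\Omega$-modules. Then
\begin{equation}\label{orth}
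\text{the complexes }{\rm Hom}(F,V)\text{ and }{\rm Hom}(V,F)\text{ are exact.}
\end{equation}
The first is exact because $F$ is projective. The second is exact because $V$ is bounded and its cocycle modules are CM.

\begin{proof}[Proof of Proposition~\ref{Pstr}]
{\it Step 1: an exact complex.} Let $\Pi=(\cdots\xrightarrow{G}\Omega\xrightarrow{z}\Omega)$ be the minimal free resolution of $L$. Choose a quasi-isomorphism $\Pi\to C_0$, and let $C'$ be its cone. Then $C'$ is exact, and its cocycle modules are CM. Write them as
\[
Z^j=(\alpha_j\otimes L)\oplus(\beta_j\otimes L')\oplus\text{free},
\]
with graded vector spaces $\alpha_j$ and $\beta_j$. The class of the extension $0\to Z^j\to C'^j\to Z^{j+1}\to0$ is a pair of homogeneous linear maps $\alpha_{j+1}\to\beta_j$ and $\beta_{j+1}\to\alpha_j$.

These maps form two chains. For $j\ll0$ we have $\dim\alpha_j+\dim\beta_j=1$, and the maps are isomorphisms. A chain of linear maps is a direct sum of intervals. So we can choose homogeneous bases in which every map sends each basis vector to a basis vector or to zero, and no basis vector is hit twice.

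In these bases each extension is a direct sum of split sequences and of the two basic sequences. This identification is the identity on $Z^j$ and $Z^{j+1}$. Hence $C'$ is a direct sum of contractible complexes and of one complex for each interval.

A finite interval gives an exact complex $M\to\Omega\to\dots\to\Omega\to M'$ with $M,M'\in\{L,L'\}$. No term of $C'$ has a summand $L'$, so $M=M'=L$. This complex is therefore contractible or a shift of some $V_\ell$. There is also exactly one infinite interval, which gives a complex $\cdots\to\Omega\to\Omega\to L$. Let $V$ be the sum of the shifts of $V_\ell$ that occur.

{\it Step 2: splitting off $V$.} Consider the triangle $\Pi\to C_0\to C'\to\Pi[1]$. By \eqref{orth}, the inclusion $V\to C'$ lifts to $C_0$ up to homotopy. The composite $V\to C_0\to C'\to V$ is homotopic to the identity. It is an automorphism, since $V$ is minimal. So $C_0\cong S\oplus V$ with $S$ minimal.

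Modulo $\cJ$, the complexes $C_0$ and $C'$ agree, and $C_0$ has zero differential. By Step 1, $C_0$ then has exactly one more copy of $L$ than $V$. Thus $S$ contains one copy of $L$, say in homological degree $j$. Its other summands are free, and it satisfies \eqref{H}.

{\it Step 3: identifying $S$.} Suppose $j\le0$. If the top degree of $S$ were positive, the last differential would be a surjection onto a free module. It would split, contradicting minimality. If the bottom degree were less than $j$, the first differential would be an injection of a free module. Its cokernel is an extension of a module of coboundaries by a homology module, so it is CM. This injection would also split.

So $S$ lies in degrees $j,\dots,0$. If $j=0$, then $S=S_0$. If $j<0$, then $S^{j+1}\to\dots\to S^0$ begins the minimal free resolution of $L$, and $S^j$ is the $|j|$-th syzygy. That syzygy is $L$ for even $j$ and $L'$ for odd $j$. Hence $j=-2\sigma$ and $S\cong S_\sigma$. The case $j>0$ follows by applying ${\rm Hom}(-,\Omega)$.
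\end{proof}

\subsection{Example of the twisted band}

\begin{lemma}\label{Ltwist}
The complex of one right-handed full twist has a subcomplex built from copies of $\bullet$, with quotient $\Lambda^{-1}\circ$. For every $\sigma\in\mathbb Z$, the complex of $\sigma$ full twists is homotopy equivalent to $S_\sigma$.
\end{lemma}

\begin{proof}
A right-handed twist of antiparallel strands has two negative crossings. By (b), three of its four resolutions are sums of copies of $\bullet$. The fourth has two thick edges and equals $\circ\oplus[N-2]\bullet$. It lies in the lowest homological degree, with shift $t^{-2}q^{-2N}=\Lambda^{-1}$. This proves the first claim. A left-handed twist likewise contains a single $\circ$, with shift $\Lambda$.

Composing $\bullet$ with either planar tangle gives copies of $\bullet$. So the complex of $\sigma$ twists contains a single $\circ$, with shift $\Lambda^{-\sigma}$, and the same is true of its minimal model. Then $Y=0$ in \eqref{d}, because $Y$ raises the homological degree. Property \eqref{H} holds for the same reasons as for $T_\K$. Proposition~\ref{Pstr} now leaves only $S_\sigma$.
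\end{proof}

At $a=0$ these are the complexes found by Krasner \cite{Kra0}.

\section{Separating the jumps}\label{sec:sep}

\subsection{Main claim}

The complex $C$ itself need not split, since the term $yY$ in \eqref{d} can connect the blocks. The point is that a pattern does not see this term. We regard $C_0$ as a complex over $\cB$ through the inclusion $\cB_0\subset\cB$.

\begin{proposition}\label{Pdec}
For every pattern $P$, the complexes of graded $\Q[a]$-modules $\langle P,C\rangle$ and $\langle P,C_0\rangle$ are isomorphic.
\end{proposition}

The proof uses a null-homotopy of $y$ on the pattern side and a chain map on the companion side. We construct the chain map first.

\subsection{The chain map on the companion side}

\begin{lemma}\label{Ltheta}
There is an endomorphism $\Theta$ of the graded object $C$ in $\cB$, of the same bidegree as $Y$, such that
\[
d_0\Theta+\Theta d_0=0,\qquad y\Theta=yY,\qquad y\Theta^2=0 .
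\]
\end{lemma}

\begin{proof}
Let $Y_0$ be the constant term of $Y$. It is enough to find $\Theta_0$ in $\cB_0$ which anticommutes with $d_0$ and is congruent to $Y_0$ modulo $\cJ$. Indeed, put $\Theta=\Theta_0+(Y-Y_0)$. The second summand is divisible by $y$, so its products with $d_0$ vanish. Also $y\Theta=yY$ by \eqref{B}, and then $y\Theta^2=yY^2=0$.

Take $X$ from Lemma~\ref{Lstrict} and consider $X/zGX$. As a module it is $X_0[y]$, where $X_0=C_0\oplus F$ and $F$ is free over $\Omega$. Expand its differential as $\delta_0+y\delta_1+\cdots$, with $\Omega$-linear coefficients. Then
\[
\delta_0^2=0,\qquad \delta_0\delta_1+\delta_1\delta_0=0 .
\]
The $C_0\to C_0$ block of $\delta_0$ is $d_0$. The same block of $\delta_1$ is $Y_0$ modulo $\cJ$. All maps from $L[y]$ or $\Omega[y]$ to $\bar R$ are divisible by $y$. So $C_0$ is a subcomplex of $(X_0,\delta_0)$, with quotient a bounded complex $F$ of free modules.

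Write $C_0=S_\sigma\oplus V$ by Proposition~\ref{Pstr}. We define $\Theta_0$ separately on the two summands.

{\it On $V$.} By \eqref{orth}, the composite of $\delta_1|_V$ with the projection to $F$ is null-homotopic. Let $h:V\to F\subset X_0$ be a null-homotopy, and put
\[
\Theta_0|_V=\delta_1|_V-(\delta_0h-h\,d_0).
\]
This map lands in $C_0$ and anticommutes with $d_0$. The correction factors through $F$, so the map agrees with $Y_0|_V$ modulo $\cJ$.

{\it On $S_\sigma$.} By \eqref{orth}, the restriction ${\rm Hom}(X_0,V)\to{\rm Hom}(C_0,V)$ is a surjective quasi-isomorphism. So the projection $C_0\to V$ extends to a chain map $r:X_0\to V$. Put $\Theta_0|_{S_\sigma}=r\delta_1|_{S_\sigma}$. This map anticommutes with $d_0$. Modulo $\cJ$ it is the $S_\sigma\to V$ block of $Y_0$. The $S_\sigma\to S_\sigma$ block of $Y_0$ vanishes, because $S_\sigma$ has only one $\circ$ and $Y_0$ raises the homological degree.
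\end{proof}

\subsection{Removing the term $yY$}

\begin{proof}[Proof of Proposition~\ref{Pdec}]
The pattern joins the ends 1 and 2. By (d), its complex has an operator $\eta$ of homological degree $-1$ with $d_P\eta+\eta d_P=x_2-x_1=y$. With the usual signs in a total complex, the odd operators $d_P,\eta$ anticommute with the odd operators $d_0,\Theta$.

The differentials of $\langle P,C_0\rangle$ and $\langle P,C\rangle$ are $D_0=d_P+d_0$ and $D=D_0+y\Theta$. We have
\[
D_0\eta+\eta D_0=y,\qquad D_0\Theta+\Theta D_0=0,
\]
and hence $D_0\,\eta\Theta=\eta\Theta\,D_0+y\Theta$. The operator $\Phi=1-\eta\Theta$ is $\Q[a]$-linear of bidegree $(0,0)$, and
\[
D\Phi=D_0-\eta\Theta D_0-y\Theta+y\Theta+\eta\,y\Theta^2=\Phi D_0 .
\]
The operator $\eta\Theta$ raises the homological degree on the companion side, and $C$ is bounded. So $\eta\Theta$ is nilpotent and $\Phi$ is invertible.
\end{proof}

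\subsection{Evolution}

\begin{proof}[Proof of Theorem~\ref{T1}]
Apply Proposition~\ref{Pdec} to the pattern $P_k$, which is $P$ together with the twists. By Proposition~\ref{Pstr},
\begin{equation}\label{split}
\langle P_k,C\rangle\ \cong\ \langle P_k,S_{\Sh_\K}\rangle\ \oplus\ \bigoplus_i m_i\,\langle P_k,V_{\ell_i}\rangle .
\end{equation}
By Lemma~\ref{Ltwist}, the first summand is homotopy equivalent to the complex of $P_{k+\Sh_\K}(U)$.

The pattern $P_{k+1}$ is $P_k$ with one more twist at the ends 3, 4. By Lemma~\ref{Ltwist}, its complex has a subcomplex with quotient $\Lambda^{-1}$ times the complex of $P_k$. The terms of this subcomplex come from the copies of $\bullet$ in the twist. They join the ends 3 and 4, so they are sums of shifts of the functor $I$.

Since $I(V_\ell)$ is exact, the subcomplex becomes exact when applied to $V_\ell$. Hence $\langle P_{k+1},V_\ell\rangle$ is quasi-isomorphic to $\Lambda^{-1}\langle P_k,V_\ell\rangle$. Both are bounded complexes of free $\Q[a]$-modules, so they are homotopy equivalent. It follows that
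\[
\langle P_k,V_\ell\rangle\simeq\Lambda^{-k}\langle P,V_\ell\rangle\qquad\text{for all }k\in\mathbb Z .
\]
Let $B^P_\ell$ be the Poincar\'e polynomial of the homology of $\langle P,V_\ell\rangle$ at $a=0$. Setting $a=0$ in \eqref{split} gives \eqref{main}.
\end{proof}

\section{Twist and torus satellites}\label{sec:tw}

In this section we prove Theorem~\ref{T2}.

\subsection{Twist satellites}\label{sec:clasp}

The clasp is an antiparallel full twist with positive crossings, turned through a right angle. Lemma~\ref{Ltwist}, with the roles of $y$ and $z$ exchanged, gives its complex:
\begin{equation}\label{clasp}
q^{N-1}E\ \xrightarrow{\ y\ }\ tq^{N+1}E\ \longrightarrow\ \Lambda\,I .
\end{equation}
The last term is exact on $V_\ell$ and can be dropped.

By \eqref{E}, the arrows $z$ vanish in $E(V_\ell)$. So this complex is a sum of $\ell+1$ complexes with two terms each. The first is a surjection with kernel $y\Q[y]$. The others are injections given by $G$. Hence $E(V_\ell)$ is quasi-isomorphic over $\Q[y,G]$ to
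\[
q^{N-3}\,\Q[y]\ \oplus\ \bigoplus_{j=1}^{\ell-1}tq^{N-1}\Lambda^j\,\Q\ \oplus\ tq^{N-1}\Lambda^\ell\,\Q[y],
\]
with zero differential and with $G$ acting by zero.

The first two terms of \eqref{clasp} turn $\Q[y]$ into $tq^{N+1}\Q$, and $\Q$ into $q^{N-1}(1+tq^2)\Q$. Thus the homology of $\langle W,V_\ell\rangle$ is a sum of copies of $\Q[a]/(a)$, counted by
\[
tq^{2N-2}\Big(1+(1+tq^2)\sum_{j=1}^{\ell-1}\Lambda^j+tq^2\Lambda^\ell\Big)
=tq^{2N-2}\,(1+tq^2\Lambda)\,(1+\Lambda+\dots+\Lambda^{\ell-1}).
\]
When we set $a=0$ in a free complex, each such copy contributes $1+t^{-1}q^{2-2N}$. Therefore
\begin{equation}
B^W_\ell=\Delta\,(1+\Lambda+\dots+\Lambda^{\ell-1}),
\end{equation}
which proves \eqref{twist}.

\subsection{Torus satellites at $N=2$}

Here we use the Khovanov complex for tangles \cite{BN}. Put $\lambda=q^2t$ and $n=2k+1$. We first show that for every knot $\K$
\begin{equation}\label{tt}
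\Kh^{W_k(\K)}=q^3t\,(1+\lambda)\,\widehat\Kh{}^{\K_{2,n}}+\varepsilon,\qquad \varepsilon\in\{q^2,\,-q^2t\}.
\end{equation}
A relation of this form was noted in \cite{ALM} as a consequence of \eqref{ALM}.

The rational tangles $2k+\frac12$ and $(2k+1)-\frac12$ are isotopic. So $W_k(\K)$ has a diagram with $n$ half-twists and the opposite clasp. In this diagram the two strands of the clasp are parallel and both crossings are positive. Its complex is therefore
\[
q^2I\longrightarrow q^3t\,E\longrightarrow q^5t^2E,
\]
where the last arrow is the difference of the dots on the two arcs of $E$.

The closure $I$ is the unknot, with its own orientation, and contributes $q^2$. The closure $E$ is the knot $\K_{2,n}$, but it is graded using the crossing signs of the antiparallel orientation. Choose a diagram of $\K$ with zero writhe. Its doubled crossings then include the same numbers of positive and of negative crossings for both orientations. Only the $n$ half-twists affect the grading, and they give the factor $(q^3t)^{-n}$.

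On the reduced complex of a knot every dot is null-homotopic. So the subcomplex formed by the two terms $E$ has Poincar\'e polynomial $q^3t(1+\lambda)\widehat\Kh{}^{\K_{2,n}}$. The remaining generator $q^2$ either survives or cancels a generator $q^2t$. This proves \eqref{tt}.

Now subtract \eqref{tt} for $W_{k+\Sh_\K}(U)$ from \eqref{tt} for $W_k(\K)$. At $N=2$ we have $\Lambda=\lambda^2$ and $\Delta=(1+\lambda)(1+\lambda^3)$. So \eqref{twist} gives
\[
\lambda^{-2k}(1+\lambda)(1+\lambda^3)\cA_\K=q^3t\,(1+\lambda)\Big(\widehat\Kh{}^{\K_{2,n}}-\widehat\Kh{}^{U_{2,\,n+2\,\Sh_\K}}\Big)+\varepsilon-\varepsilon' .
\]
At $t=-q^{-2}$ the factor $1+\lambda$ vanishes, while the two possible values of $\varepsilon$ become $q^2$ and $1$. Hence $\varepsilon=\varepsilon'$. Dividing by $q^3t(1+\lambda)$ gives \eqref{torus}, and Theorem~\ref{T2} is proved.

\subsection{Comparison with the Khovanov formula. Example of the trefoil}

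The coefficients in \eqref{ALM} are
\[
\mathfrak c_{tw}=\frac{1+\lambda^3}{t\,(\lambda-1)},\qquad \mathfrak c_{tor}=\frac{1-\lambda+\lambda^2}{qt\,(\lambda-1)} .
\]
So \eqref{twist} at $N=2$ and \eqref{torus} are exactly the two cases of \eqref{ALM}, with the same polynomial
\begin{equation}\label{adj}
\mathfrak{Kh}^\K_{\rm adj}=t\,(\lambda^2-1)\,\cA_\K=t\sum_i m_i\big(\lambda^{2\ell_i}-1\big)
\end{equation}
in both. This also explains why all the polynomials $\mathfrak{Kh}^\K_{\rm adj}$ tabulated in \cite{ALM} are $\lambda^2-1$ times a positive polynomial. For example, the data given there for the left-handed trefoil read
\[
\Sh^{(2)}_{3_1}=3,\qquad \cA_{3_1}=t^{-1}\lambda^{-11}\big(1+\lambda+\lambda^4t+\lambda^5t^2+\lambda^7t^2\big).
\]

\section{Superpolynomials}\label{sec:super}

We first record that the jump determines the shift. Suppose that the polynomials \eqref{twistknot} at $k+\sigma$ and at $k+\sigma'$ differ by $\Lambda^{-k}$ times a fixed polynomial, for all $k$. At $A=q=t=1$ this says that $|4(k+\sigma)+1|-|4(k+\sigma')+1|$ is constant in $k$. Letting $k\to\pm\infty$ gives
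\begin{equation}\label{uniq}
\sigma=\sigma'.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}]
The summand $S_\sigma$ of $C_0$ has a term in homological degree $-2\sigma$. So $2|\Sh_\K^{(N)}|$ is at most the number of crossings in the diagram of $T_\K$ from Lemma~\ref{Lplanar}, which does not depend on $N$. Let $\sigma$ be a value that $\Sh_\K^{(N)}$ takes for infinitely many $N$. For a pattern $P$, put
\[
\Xi_k=\cP^{P_k(\K)}-\cP^{P_{k+\sigma}(U)} .
\]
Fix $k$. By \eqref{largeN} and Theorem~\ref{T1}, the Laurent polynomial $\Xi_k-\Lambda^{-k}\Xi_0$ vanishes at $A=q^N$ for infinitely many $N$. So it is zero.

For large $N$, the substitution $A=q^N$ is injective on any given finite set of monomials. By Theorem~\ref{T1}, $\Xi_0(q^N,q,t)$ is positive for infinitely many $N$. Hence $\Xi_0$ is positive, and \eqref{super} holds with shift $\sigma$. By \eqref{uniq}, only one value $\sigma$ can occur infinitely often. The bounded sequence $\Sh_\K^{(N)}$ is therefore eventually constant.

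Now take $P=W$. Let ${\cal M}$ be the set of monomials of $\Xi_0$. Choose $N$ so large that the substitution is injective on the products of ${\cal M}$ with the four monomials of $\Delta$, and that $\Xi_0(q^N,q,t)=\Delta\,\cA_\K$. Since $\cA_\K$ is positive and $\Delta$ is positive with constant term $1$, every monomial of $\cA_\K$ comes from ${\cal M}$. So $\cA_\K$ lifts to a positive polynomial $\cA_\K^{(\infty)}$ supported on ${\cal M}$. The difference $\Xi_0-\Delta\,\cA^{(\infty)}_\K$ is supported where the substitution is injective, and it specializes to zero. So it is zero.
\end{proof}

At $t=-1$ the HOMFLY polynomial of $W_k(\K)$ is a constant plus $A^{-2k}H^\K_{\rm adj}\,\Delta/(1-A^2)$ \cite{Mor}. Comparison with \eqref{super} gives
\begin{equation}
t\,(\Lambda-1)\,\cA_\K^{(\infty)}\Big|_{t=-1}=H^\K_{\rm adj}-A^{-2\,\Sh_\K^{(\infty)}} .
\end{equation}
Thus $t(\Lambda-1)\cA^{(\infty)}_\K$ is the superpolynomial counterpart of the jump-free adjoint polynomial \eqref{adj}.

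\section{On the shift $\Sh_\K$}\label{sec:sh}

\subsection{Additivity}

For every $N$, including $N=\infty$,
\begin{equation}
\Sh_{\K\#\K'}=\Sh_\K+\Sh_{\K'} .
\end{equation}
The argument follows \cite{LZ}. Let $P$ consist of $T_{\K'}$ together with the clasp. Then $P_k(\K)=W_k(\K\#\K')$ and $P_k(U)=W_k(\K')$. Apply \eqref{main} first to $(P,\K)$ and then to $(W,\K')$. The polynomial of $W_k(\K\#\K')$ becomes that of $W_{k+\Sh_\K+\Sh_{\K'}}(U)$ plus $\Lambda^{-k}$ times a fixed polynomial. The claim follows from \eqref{uniq}.

\subsection{Relation to known invariants}

The splitting \eqref{split} holds over $\Q[a]$, and the homology of $\langle W_k,V_\ell\rangle$ is $a$-torsion by Section~\ref{sec:clasp}. So the free parts of the homologies of $W_k(\K)$ and $W_{k+\Sh_\K}(U)$ lie in the same $q$-degree. Up to normalization, this degree is the concordance invariant $\widetilde s_{x^N-x,\,0}$ of Lewark and Lobb \cite{LL}. At $N=2$ it is the Rasmussen invariant.

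On twist knots $W_k(U)$ this invariant is nonzero exactly for $k<0$. On $W_k(\K)$ it is therefore nonzero exactly for $k<-\Sh^{(N)}_\K$. In particular, the shift of \cite{ALM} is the jump point studied in \cite{LZ}:
\begin{equation}
\Sh_\K^{(2)}=-\vartheta_0(\K).
\end{equation}
This agrees with the value $\vartheta_0=3$ found in \cite{LZ} for the right-handed trefoil.

\section{Conclusion}\label{sec:concl}

For a band of two antiparallel strands, tangle calculus survives the $t$-deformation for every $N$. The companion can be replaced by $\Sh_\K$ twists together with a finite list of exact complexes $V_\ell$. The twists carry all the jumps. Each $V_\ell$ evolves with the single eigenvalue $\Lambda$, and its contribution can be computed once for each pattern. This proves \eqref{ALM} and extends it to all patterns of this type, to all Khovanov--Rozansky polynomials and to superpolynomials.

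The following questions are not settled here.
\begin{itemize}
\item Torus satellites for $N>2$. The formula must change in this case. Already at $t=-1$, the antisymmetric eigenvalue is multiplied by $H^\K_{[1,1]}$, which in general is not a monomial.
\item Bands with more than two strands, and colored satellites.
\item The expression for $\Sh^{(2)}_\K$ through the Khovanov polynomial of $\K$ itself, suggested in \cite{ALM}. We have neither proved nor used it.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{RT} N. Reshetikhin, V. Turaev, {\it Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. 127 (1990) 1--26.
\bibitem{MMM18} A. Mironov, A. Morozov, And. Morozov, {\it Tangle blocks in the theory of link invariants}, arXiv:1804.07278.
\bibitem{MMM13} A. Mironov, A. Morozov, And. Morozov, {\it Evolution method and ``differential hierarchy'' of colored knot polynomials}, arXiv:1306.3197.
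\bibitem{Mor} A. Morozov, {\it Knot polynomials for twist satellites}, Phys. Lett. B 782 (2018) 104--111, arXiv:1801.02407.
\bibitem{Kho} M. Khovanov, {\it A categorification of the Jones polynomial}, Duke Math. J. 101 (2000) 359--426.
\bibitem{KR1} M. Khovanov, L. Rozansky, {\it Matrix factorizations and link homology}, Fund. Math. 199 (2008) 1--91.
\bibitem{KR2} M. Khovanov, L. Rozansky, {\it Matrix factorizations and link homology II}, Geom. Topol. 12 (2008) 1387--1425.
\bibitem{DGR} N. Dunfield, S. Gukov, J. Rasmussen, {\it The superpolynomial for knot homologies}, Experiment. Math. 15 (2006) 129--159.
\bibitem{AM} A. Anokhina, A. Morozov, {\it Are Khovanov--Rozansky polynomials consistent with evolution in the space of knots?}, arXiv:1802.09383.
\bibitem{AMP} A. Anokhina, A. Morozov, A. Popolitov, {\it Khovanov polynomials for satellites and asymptotic adjoint polynomials}, arXiv:2104.14491.
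\bibitem{ALM} A. Anokhina, E. Lanina, A. Morozov, {\it Towards tangle calculus for Khovanov polynomials}, arXiv:2308.13095.
\bibitem{Wat} L. Watson, {\it Khovanov homology and the symmetry group of a knot}, Adv. Math. 313 (2017) 915--946.
\bibitem{KWZ1} A. Kotelskiy, L. Watson, C. Zibrowius, {\it Immersed curves in Khovanov homology}, arXiv:1910.14584.
\bibitem{KWZ2} A. Kotelskiy, L. Watson, C. Zibrowius, {\it Khovanov multicurves are linear}, arXiv:2202.01460.
\bibitem{KWZ3} A. Kotelskiy, L. Watson, C. Zibrowius, {\it On mutation invariance in Khovanov homology}, arXiv:2602.23442.
\bibitem{MG} T. Mej\'ia-G\'omez, {\it On the $A_\infty$-extension of Bar-Natan multicurves}, arXiv:2610.10262.
\bibitem{LZ} L. Lewark, C. Zibrowius, {\it Rasmussen invariants of Whitehead doubles and other satellites}, arXiv:2208.13612.
\bibitem{Mar} M. Marian, {\it 2-cabling and tangle operators in Khovanov theory}, arXiv:2508.00644.
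\bibitem{Hed} M. Hedden, {\it Knot Floer homology of Whitehead doubles}, arXiv:math/0606094.
\bibitem{LOT} R. Lipshitz, P. Ozsv\'ath, D. Thurston, {\it Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. 254 (2018).
\bibitem{Hug} M. Hughes, {\it A note on Khovanov--Rozansky $sl_2$-homology and ordinary Khovanov homology}, J. Knot Theory Ramifications 23 (2014).
\bibitem{Ras} J. Rasmussen, {\it Some differentials on Khovanov--Rozansky homology}, Geom. Topol. 19 (2015) 3031--3104, arXiv:math/0607544.
\bibitem{Kra} D. Krasner, {\it Equivariant $sl(n)$-link homology}, arXiv:0804.3751.
\bibitem{WuE} H. Wu, {\it Equivariant colored $\mathfrak{sl}(N)$-homology for links}, J. Knot Theory Ramifications 21 (2012).
\bibitem{WuB} H. Wu, {\it Braids, transversal links and the Khovanov--Rozansky theory}, Trans. Amer. Math. Soc. 360 (2008) 3365--3389.
\bibitem{Kno} H. Kn\"orrer, {\it Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987) 153--164.
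\bibitem{Eis} D. Eisenbud, {\it Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980) 35--64.
\bibitem{Yos} Y. Yoshino, {\it Cohen--Macaulay modules over Cohen--Macaulay rings}, London Math. Soc. Lecture Note Ser. 146, Cambridge Univ. Press, 1990.
\bibitem{Kra0} D. Krasner, {\it A computation in Khovanov--Rozansky homology}, arXiv:0801.4018.
\bibitem{BN} D. Bar-Natan, {\it Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005) 1443--1499.
\bibitem{LL} L. Lewark, A. Lobb, {\it New quantum obstructions to sliceness}, arXiv:1501.07138.
\end{thebibliography}

\end{document}
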